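\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newenvironment{prop}{\par\medskip\noindent{\bf Proposition.}\itshape}{\par\medskip}
\newenvironment{mydef}{\par\medskip\noindent{\bf Definition.}\itshape}{\par\medskip}
\newenvironment{myproof}{\par\noindent{\it Proof\/}.}{$\;\square$\par\medskip}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}\nolimits}
\newcommand{\Egln}{E_{\tau,\gamma}(\mathrm{gl}_N)}

\begin{document}

\title[Periodic Bethe vectors for the Ruijsenaars model]
{Periodicity of nested Bethe vectors and the\\ elliptic Ruijsenaars model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
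We give a short proof of Billey's nested Bethe ansatz for the elliptic
$N$-body Ruijsenaars operator. The transfer matrix is never commuted with
the creation operators, so no unwanted terms occur. Instead, the Bethe
equations make the Bethe vector periodic, term by term, under rotation of
the tensor factors, and periodicity implies the eigenvalue equation.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to simplify the proof of the Bethe ansatz solution of the
elliptic $N$-body Ruijsenaars model with integer coupling constant. Felder
and Varchenko treated two particles in~\cite{FeVa96}, and in~\cite{FeVa97}
they identified the $N$-body operator with a transfer matrix $\T(z)$ of the
elliptic quantum group $\Egln$. Billey~\cite{Bi98} constructed eigenvectors
of $\T(z)$ by a dynamical form of the nested Bethe ansatz~\cite{KuRe83}.
Hou, Sasaki and Yang~\cite{HSY03} extended that computation to tensor
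products of symmetric powers. Both papers move the blocks $A$ and $D$ of the
Lax matrix through a product of creation operators. For each block they
compute a wanted term and one unwanted term, and they infer the other
unwanted terms by symmetry. A reduced transfer matrix then has to be
diagonalized at every level.

The proof given here needs no commutation relations for $A$ and $D$, no
reduced transfer matrices, and no assumption of linear independence. The
statement carried from one level to the next is a periodicity condition on
the components of the Bethe vector,
\[
\psi_{j_1j_2\dots j_n}(w_1,w_2,\dots,w_n;\lambda-\gamma\omega_{j_1})
=\Lambda(w_1)\,\psi_{j_2\dots j_nj_1}(w_2,\dots,w_n,w_1;\lambda).
\]
One residue computation expresses the components as sums over the orderings
of the Bethe roots, and the Bethe equations make the two sides agree term by
term. The transfer matrix enters once, at the end. Periodicity gives the
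eigenvalue equation at $z=w_1,\dots,w_n$, and interpolation gives it for all
$z$. We use only the Yang--Baxter equation and the fact that an entire
function with a nontrivial multiplier vanishes.

The ingredients have a long history. Reading nested Bethe equations as
periodicity conditions is the idea of the coordinate ansatz of
Yang~\cite{Ya67} and Sutherland~\cite{Su68}. In the elliptic setting the
closest work is that of Felder, Tarasov and Varchenko~\cite{FTV96}. For
$\mathrm{sl}_2$, they use weight functions to diagonalize the qKZB operators
with zero step, and they observe that these operators are the values
$\T(w_i)$. Our formula for the components is a recursive form of the
elliptic weight functions of~\cite{Ko17,RTV17}. Formulae of this kind have
been derived from lattice partition functions by the Izergin--Korepin method
in~\cite{Mo19,GMS24}; we prove the one we need. Testing an eigenvector at
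the evaluation points is also a known device, see for
instance~\cite{CRV14}. What we contribute is the short route to Billey's
theorem that results from combining these ideas.

Section~\ref{s2} fixes the notation, and section~\ref{s3} states the link
with the Ruijsenaars operator. The Bethe vectors are defined in
section~\ref{s4} and their components are computed in section~\ref{s5}.
Section~\ref{s6} derives periodicity from the Bethe equations and concludes
with Billey's theorem, which we prove for arbitrary distinct evaluation
points.

\section{The elliptic $R$-matrix and the transfer matrix}
\label{s2}

Our conventions are those of~\cite{FeVa97,Bi98}. Let
$\mathrm{Im}\,\tau>0$ and let $\theta$ be Jacobi's first theta function. It
is odd and entire, its zeros are simple and form the lattice $\Z+\tau\Z$,
and
\[
\theta(z+1)=-\theta(z),\qquad
\theta(z+\tau)=-\e^{-\pi\ii(2z+\tau)}\theta(z).
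\]
We fix an integer $\ell\ge1$ and a generic complex number $\gamma$, and we
put
\[
f(z)=\frac{\theta(z+\gamma)}{\theta(z)},\qquad\text{so that}\qquad
f(-z)=\frac{\theta(z-\gamma)}{\theta(z)}.
\]
We say that $F$ has \emph{exponent} $x$ if $F(z+1)=F(z)$ and
$F(z+\tau)=\e^{-2\pi\ii x}F(z)$. Exponents add under multiplication, and
$\theta(z+a)/\theta(z+b)$ has exponent $a-b$. Comparing Fourier coefficients
shows that
\begin{equation}\label{liouville}
\text{an entire function with exponent $x\notin\Z+\tau\Z$ is zero.}
\end{equation}

Let $e_1,\dots,e_N$ be the standard basis of $V=\C^N$, and let
$\omega_1,\dots,\omega_N$ be their weights, which form the standard basis of
the space of parameters $\lambda=(\lambda_1,\dots,\lambda_N)$. We write
$\lambda_{aj}=\lambda_a-\lambda_j$. The $R$-matrix
$R(z,\lambda)\,e_b\otimes e_k=\sum_{a,j}R^{aj}_{bk}(z,\lambda)\,e_a\otimes e_j$
has the nonzero entries
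\[
R^{aa}_{aa}=1,\qquad R^{aj}_{aj}=\alpha(z,\lambda_{aj}),\qquad
R^{aj}_{ja}=\beta(z,\lambda_{aj})\qquad(a\ne j),
\]
where
\[
\alpha(z,x)=\frac{\theta(z)\,\theta(x+\gamma)}{\theta(z-\gamma)\,\theta(x)},
\qquad
\beta(z,x)=-\frac{\theta(z+x)\,\theta(\gamma)}{\theta(z-\gamma)\,\theta(x)}.
\]
As functions of $z$, these have exponents $\gamma$ and $x+\gamma$. At $z=0$
the $R$-matrix is the flip $P$. It solves the dynamical Yang--Baxter
equation~\cite[Section~2]{FeVa97}
\begin{multline}\label{DYB}
R^{(12)}(x,\lambda-\gamma h^{(3)})\,R^{(13)}(x+y,\lambda)\,
R^{(23)}(y,\lambda-\gamma h^{(1)})\\
=R^{(23)}(y,\lambda)\,R^{(13)}(x+y,\lambda-\gamma h^{(2)})\,
R^{(12)}(x,\lambda),
\end{multline}
in which $h^{(p)}$ stands for the weight of the $p$th tensor factor.

We index the basis of $V^{\otimes n}$ by words $J=j_1\dots j_n$ in the
letters $1,\dots,N$, and we set
\[
\lambda^{J,i}=\lambda-\gamma\sum_{p>i}\omega_{j_p}\qquad(0\le i\le n).
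\]
Given evaluation points $w=(w_1,\dots,w_n)$, the operator
\[
L(z,\lambda)=R^{(01)}\Big(z-w_1,\lambda-\gamma\sum_{p>1}h^{(p)}\Big)\cdots
R^{(0n)}(z-w_n,\lambda)
\]
is a matrix in the auxiliary space $(0)$. Its entries act on $V^{\otimes n}$
by
\begin{equation}\label{L}
\langle J|L_{a_0a_n}(z,\lambda)|K\rangle
=\sum_{a_1,\dots,a_{n-1}}\ \prod_{i=1}^n
R^{a_{i-1}j_i}_{a_ik_i}(z-w_i,\lambda^{J,i}).
\end{equation}
The Lax operator has entries $\LL_{ab}(z)=L_{ab}(z,\lambda)\Gamma_b$, where
$\Gamma_b\phi(\lambda)=\phi(\lambda-\gamma\omega_b)$. For $n=N\ell$, a word
has \emph{zero weight} if it contains every letter $\ell$ times. The
transfer matrix
\[
\T(z)=\T(z;w)=\sum_{a=1}^N\LL_{aa}(z)
\]
acts on meromorphic functions of $\lambda$ with values in the span of these
words.

\section{The link with the Ruijsenaars operator}
\label{s3}

Take $n=N\ell$ and $w_i=(i-1)\gamma$. By~\cite[Theorems~3.5
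and~4.1]{FeVa97}, the operators $L_{ab}(z,\lambda)$ preserve the symmetric
tensors. The symmetric tensors of zero weight form a line, and on functions
with values in this line
\begin{equation}\label{Ruij}
\T(z)=\frac{\theta(z-\ell\gamma)}{\theta(z-N\ell\gamma)}\,M,\qquad
M=\sum_{i=1}^N\prod_{j\ne i}
\frac{\theta(\lambda_{ij}+\ell\gamma)}{\theta(\lambda_{ij})}\,\Gamma_i .
\end{equation}
Here $M$ is the elliptic Ruijsenaars operator with coupling constant $\ell$.
These facts are used only in the closing remark, to pass from $\T(z)$ to
$M$.

\section{The Bethe vectors}
\label{s4}

Until section~\ref{s6} all parameters are independent variables, and all
identities are between meromorphic functions.

\subsection{The form of the vectors}

\begin{mydef}
For $r=0,\dots,N$ let $t^{(r)}$ be a list of $m_r=(N-r)\ell$ parameters,
with $t^{(0)}=w$, and let $c_1,\dots,c_N\in\C$. Let $\LL(r|z)$ be the Lax
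operator on the letters $r,\dots,N$ with evaluation points $t^{(r-1)}$. Put
$B_j(r|z)=\LL_{rj}(r|z)$ for $j>r$, and
\[
G_r=\e^{c_r\lambda_r}\prod_{j>r}\prod_{p=1}^{\ell}\theta(\lambda_{rj}-p\gamma).
\]
The functions $\psi_r$ of $\lambda_r,\dots,\lambda_N$ are given by
$\psi_N=\e^{c_N\lambda_N}e_N^{\otimes\ell}$ and, with $m=m_r$,
\[
\psi_r=\sum_{K=k_1\dots k_m}B_{k_m}(r|t^{(r)}_m)\cdots B_{k_1}(r|t^{(r)}_1)
\Big[G_r\,(\psi_{r+1})_K\;e_r^{\otimes m_{r-1}}\Big].
\]
\end{mydef}

Since $B_j(r|z)$ trades one letter $r$ for a letter $j$, every word in
$\psi_r$ contains each of $r,\dots,N$ exactly $\ell$ times. In particular
$\psi_1$ has zero weight. Note that $\psi_2$ is the top vector of the same
construction for $N-1$ letters, with evaluation points $t^{(1)}$.

\begin{remark}
Up to the numbering of the roots, these are the vectors of~\cite{Bi98}. The
reduction step of~\cite[Section~5]{Bi98} requires the creation operators of
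one level and the $R$-matrices of the next level to be multiplied in
opposite orders, as they are above. In the final definition of~\cite{Bi98}
the order of the $R$-matrices alternates with the level. The order of the
creation operators, printed there as increasing at all levels, must
therefore be read as alternating too. This matters only for $N\ge4$.
\end{remark}

For lists $w$ and $t$ of any lengths $n$ and $m$, and a word $K$ of length
$m$ in the letters $2,\dots,N$, put
\[
Z(w|t)\,e_K=L_{1k_m}(t_m,\lambda^{K,m})\cdots
L_{1k_1}(t_1,\lambda^{K,1})\,e_1^{\otimes n}.
\]
In the definition of $\psi_1$, the shift operators together lower each of
$\lambda_2,\dots,\lambda_N$ by $\ell\gamma$. Hence, with $t=t^{(1)}$,
\begin{equation}\label{psiZ}
\psi_1=\e^{c_1\lambda_1}\prod_{j=2}^N\prod_{p=0}^{\ell-1}
\theta(\lambda_{1j}+p\gamma)\ Z(w|t)\,\chi(t),
\end{equation}
where $\chi(t)$ is $\psi_2$ evaluated at
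$(\lambda_2-\ell\gamma,\dots,\lambda_N-\ell\gamma)$.

\subsection{The exchange relations}

On any tensor power of $V$ put
\[
S_i(z)=R^{(i,i+1)}\Big(z,\lambda-\gamma\sum_{p>i+1}h^{(p)}\Big)P^{(i,i+1)}.
\]
The operators $S_i$ and $S_j$ commute for $|i-j|>1$, and~(\ref{DYB}) becomes
the braid relation
$S_i(x)S_{i+1}(x+y)S_i(y)=S_{i+1}(y)S_i(x+y)S_{i+1}(x)$.
Formula~(\ref{L}) reads
\begin{equation}\label{LS}
\langle J|L_{ab}(z,\lambda)|K\rangle
=\langle aJ|S_1(z-w_1)\cdots S_n(z-w_n)|Kb\rangle .
\end{equation}
Let $\sigma_i$ exchange the entries $i$ and $i+1$ of a list. We call a
tensor $g(t)$ \emph{covariant} in $t$ if
$g(t)=S_q(t_q-t_{q+1})\,g(\sigma_qt)$ for all $q$.

\begin{prop}
The map $Z(w|t)$ satisfies
\begin{equation}\label{exch}
Z(w|t)=S_i(w_i-w_{i+1})\,Z(\sigma_iw|t),\qquad
Z(w|t)\,S_q(t_q-t_{q+1})=Z(w|\sigma_qt).
\end{equation}
\end{prop}

\begin{myproof}
By~(\ref{LS}), $\langle J|Z(w|t)|K\rangle=\langle1^mJ|\SSS(w|t)|1^nK\rangle$,
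where $\SSS=\Pi_m\cdots\Pi_1$ and
$\Pi_q=S_q(t_q-w_1)\cdots S_{q+n-1}(t_q-w_n)$. The braid relation gives
\begin{align*}
\SSS(w|t)\,S_i(w_i-w_{i+1})&=S_{m+i}(w_i-w_{i+1})\,\SSS(\sigma_iw|t),\\
\SSS(w|t)\,S_{n+q}(t_q-t_{q+1})&=S_q(t_q-t_{q+1})\,\SSS(w|\sigma_qt).
\end{align*}
Finally, $S_i$ fixes $|1^nK\rangle$ and $S_q$ fixes $\langle1^mJ|$.
\end{myproof}

The first relation shows that $\psi_1$ is covariant in $w$. In the same way
$\psi_2$ is covariant in $t^{(1)}$. So is $\chi$, because $R$ involves only
differences of the $\lambda_j$. The second relation shows that $Z(w|t)g(t)$
is symmetric in $t$ whenever $g$ is covariant.

\section{The components of the Bethe vectors}
\label{s5}

Let $J$ be a word of length $n$ whose letters other than $1$ stand at the
positions $x_1<\dots<x_m$. Let $\check J$ be the word formed by these
letters, and let $n_j$ be the number of letters $j$ in $J$. Put
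$y_x=\lambda^{J,x}_1-\lambda^{J,x}_{j_x}$ and
\[
U_J(w|t)=\prod_{q=1}^m\left[
\frac{\theta(t_q-w_{x_q}+y_{x_q})}{\theta(t_q-w_{x_q}-\gamma)}\
\frac{\prod_{p>q}f(t_p-t_q)}{\prod_{i>x_q}f(w_i-t_q)}\right].
\]
We write $\Sym_t$ for the sum over the $m!$ orderings of $t$.

\begin{prop}
If $g(t)$ is a covariant tensor in the letters $2,\dots,N$, then
\begin{equation}\label{comp}
\big(Z(w|t)\,g(t)\big)_J=
\frac{(-\theta(\gamma))^m}{\prod_{j=2}^N\prod_{p=0}^{n_j-1}
\theta(\lambda_{1j}+p\gamma)}\
\Sym_t\big[U_J(w|t)\,g_{\check J}(t)\big].
\end{equation}
\end{prop}

\begin{myproof}
Draw $R^{aj}_{bk}$ as a vertex with $a$ on its left, $b$ on its right, $k$
below and $j$ above. It vanishes unless $(a,j)$ is a rearrangement of
$(b,k)$. By~(\ref{L}), $\langle J|Z(w|t)|K\rangle$ is a sum over the
labellings of a grid with $n$ columns and $m$ rows, the rows being numbered
from the bottom. The left and lower sides carry the letter $1$, the upper
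side carries $J$ and the right side carries $K$. The vertex in row $q$ and
column $i$ has spectral parameter $t_q-w_i$, and its dynamical parameter is
the height of the face to its upper right. The height is $\lambda$ in the
upper right corner of the grid, and it drops by $\gamma\omega_j$ when we
cross an edge labelled $j$ leftwards or downwards.

We use induction on $n$, the case $n=0$ being trivial. Write $J=jJ'$,
$w=(w_1,w')$ and $t=(t_1,t')$. If $j=1$, the first column contains only the
letter $1$, and deleting it changes neither side of~(\ref{comp}).

Let $j\ne1$ and $y=y_1$. The letter $j$ runs down the first column and turns
right in some row $q$. The weight of the column is then
\[
C_q=\beta\big(t_q-w_1,\,y-(m-q)\gamma\big)
\prod_{p>q}\alpha\big(t_p-w_1,\,y-(m-p)\gamma\big).
\]
As a function of $-w_1$, each $C_q$ has exponent $y+\gamma$ and at most
simple poles, at the points $w_1=t_p-\gamma$. The other columns do not
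involve $w_1$. Matching residues and using~(\ref{liouville}), we get
\begin{equation}\label{pf}
\big(Z(w|t)\,g(t)\big)_J=\sum_{q=1}^m
\frac{\theta(t_q-w_1+y)}{\theta(t_q-w_1-\gamma)}\,A_q
\end{equation}
with coefficients $A_q$ independent of $w_1$. The left side is symmetric in
$t$, so $A_q$ is obtained from $A_1$ by exchanging $t_1$ and $t_q$.

Only $C_1$ has a pole at $w_1=t_1-\gamma$, so $A_1$ comes from the
labellings in which $j$ turns in the bottom row. It is a product of three
factors. The first column gives the telescoping product
\[
\frac{\theta(t_1-w_1-\gamma)}{\theta(t_1-w_1+y)}\,C_1\bigg|_{w_1=t_1-\gamma}
=-\frac{\theta(\gamma)}{\theta(y-(m-1)\gamma)}\prod_{p>1}f(t_p-t_1).
\]
In the rest of the bottom row the letter $j$ must run straight to the right,
because the lower side carries only the letter $1$. Thus $k_1=j$. Put
$\nu=\lambda^{K,1}_{1j}$. Since $K$ is a rearrangement of $\check J$, we have
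$\nu=\lambda_{1j}+(n_j-1)\gamma=y+(n-m)\gamma$, and this row gives
\[
\prod_{i>1}\alpha\big(t_1-w_i,\,(n-i)\gamma-\nu\big)
=\frac{\theta(y-(m-1)\gamma)}{\theta(\nu)}\prod_{i>1}\frac1{f(w_i-t_1)}.
\]
The remaining grid is that of $Z(w'|t')$, applied to the tensor
$g'_{K'}=g_{jK'}(t)$, which is covariant in $t'$. Therefore
\[
A_1=-\frac{\theta(\gamma)}{\theta(\lambda_{1j}+(n_j-1)\gamma)}\
\frac{\prod_{p>1}f(t_p-t_1)}{\prod_{i>1}f(w_i-t_1)}\
\big(Z(w'|t')\,g'\big)_{J'} .
\]
By induction, the term $q=1$ of~(\ref{pf}) is the part of~(\ref{comp}) in
which $t_1$ comes first. By symmetry, the $q$th term is the part in which
$t_q$ comes first.
\end{myproof}

If $J$ has zero weight, the denominator in~(\ref{comp}) cancels the theta
functions in~(\ref{psiZ}). This explains the choice of $G_1$, and it leaves
\begin{equation}\label{psi}
(\psi_1)_J=(-\theta(\gamma))^m\,\e^{c_1\lambda_1}\,
\Sym_t\big[U_J(w|t)\,\chi_{\check J}(t)\big].
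\end{equation}

\section{Periodicity and the Bethe equations}
\label{s6}

From now on $n=N\ell$. Put
\[
Q_r(z)=\prod_{q=1}^{m_r}\theta(z-t^{(r)}_q),\qquad
\Lambda_r(z)=\e^{-\gamma c_r}\,\frac{Q_r(z+\gamma)}{Q_r(z)}
=\e^{-\gamma c_r}\prod_{q=1}^{m_r}f(z-t^{(r)}_q),
\]
so that $Q_N=1$. The Bethe equations of~\cite{Bi98} state that, for
$1\le r\le N-1$ and every root $s=t^{(r)}_q$,
\begin{equation}\label{bethe}
\frac{Q_{r-1}(s-\gamma)}{Q_{r-1}(s)}\ \frac{Q_{r+1}(s)}{Q_{r+1}(s+\gamma)}\
\prod_{p\ne q}\frac{\theta(s-t^{(r)}_p+\gamma)}{\theta(s-t^{(r)}_p-\gamma)}
=\e^{\gamma(c_r-c_{r+1})}.
\end{equation}
As usual, a solution is understood to have two further properties: the
entries of each list $t^{(r)}$ are distinct modulo the lattice, and none of
the theta factors in~(\ref{bethe}) vanishes. These conditions are implicit
in~\cite{Bi98}, whose formulae divide by such factors. They ensure that the
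$\psi_r$ and all terms of~(\ref{psi}) are regular at the solution.
Reordering any of the lists turns a solution into a solution.

Define an invertible operator $\rho$ on functions of zero weight by
\[
(\rho\phi)_{Jj}(\lambda)=\phi_{jJ}(\lambda-\gamma\omega_j).
\]
Compare the dynamical parameters $\lambda^{\,\cdot,i}$ attached to the
letters of $jJ$ at $\lambda-\gamma\omega_j$ with those attached to the
letters of $Jj$ at $\lambda$. For the letters of $J$ they coincide. For the
letter $j$ they differ by $\ell\gamma(1,\dots,1)$. Thus
\begin{equation}\label{same}
\text{each letter sees the same differences $\lambda_{ab}$ before and after
the rotation.}
\end{equation}

\begin{prop}
For a solution of the Bethe equations, and with $w=(w_1,w')$,
\begin{equation}\label{per}
\rho\,\psi_1(w_1,w')=\Lambda_1(w_1)\,\psi_1(w',w_1).
\end{equation}
\end{prop}

\begin{myproof}
We use induction on $N$. For $N=1$ both sides are $\e^{-\gamma c_1}\psi_1$.
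For $N>1$, the induction hypothesis gives
$\rho\chi(s,t')=\Lambda_2(s)\chi(t',s)$ for every ordering $(s,t')$ of
$t=t^{(1)}$. We compare $(\psi_1)_{jJ}(w_1,w';\lambda-\gamma\omega_j)$ with
$(\psi_1)_{Jj}(w',w_1;\lambda)$, term by term in~(\ref{psi}).
By~(\ref{same}), each letter has the same $y$ in both expressions.

If $j=1$, we pair equal orderings of $t$. Since $\chi$ does not depend on
$\lambda_1$, the ratio of the two terms is
$\e^{-\gamma c_1}\prod_qf(w_1-t_q)=\Lambda_1(w_1)$.

If $j\ne1$, we pair the ordering $(s,t')$ in the first sum with $(t',s)$ in
the second. The ratio of the two terms is
\[
\Lambda_2(s)\ \prod_{u\in t'}\frac{f(u-s)}{f(s-u)}\cdot
\frac{\prod_{u\in t'}f(w_1-u)}{\prod_{i>1}f(w_i-s)} .
\]
The Bethe equation for $s$ can be written
\[
\Lambda_2(s)=\e^{-\gamma c_1}\prod_{i\ge1}f(w_i-s)
\prod_{u\in t'}\frac{f(s-u)}{f(u-s)},
\]
so the ratio is
$\e^{-\gamma c_1}f(w_1-s)\prod_{u\in t'}f(w_1-u)=\Lambda_1(w_1)$ again.
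\end{myproof}

We can now prove the main theorem of~\cite{Bi98}, which is the case
$w_i=(i-1)\gamma$ of the next statement. As in~\cite{Bi98}, the assertion is
the eigenvalue equation; we do not discuss when $\psi_1$ is nonzero.

\begin{prop}
Let $w_1,\dots,w_{N\ell}$ be distinct modulo the lattice, and let
$t^{(1)},\dots,t^{(N-1)}$ solve the Bethe equations~(\ref{bethe}). Then the
zero weight vector $\psi_1$ satisfies $\T(z)\psi_1=\varepsilon_1(z)\psi_1$
for all $z$, where
\[
\varepsilon_1(z)=\sum_{r=1}^N\e^{-\gamma c_r}\,\frac{Q_r(z+\gamma)}{Q_r(z)}
\prod_{p=1}^{r-1}\frac{Q_p(z-\gamma)\,Q_{p-1}(z)}{Q_p(z)\,Q_{p-1}(z-\gamma)}.
\]
\end{prop}

\begin{myproof}
Put $\bar\T(z)=Q_0(z-\gamma)\T(z)$ and $\bar S_i(z)=\theta(z-\gamma)S_i(z)$.
These operators are entire in the spectral parameters, so evaluation points
that differ by $\gamma$ need no special treatment. We first show that
\begin{equation}\label{nodes}
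\bar\T(w_i)\,\psi_1=Q_0(w_i-\gamma)\,\Lambda_1(w_i)\,\psi_1,
\qquad i=1,\dots,n.
\end{equation}
The component $(\T(z)\phi)_J(\lambda)$ is the sum over $K$ and $a_0=a_n$ of
the matrix elements~(\ref{L}) times $\phi_K(\lambda-\gamma\omega_{a_n})$. At
$z=w_1$ the first factor in~(\ref{L}) is $\delta_{a_0k_1}\delta_{a_1j_1}$,
so~(\ref{LS}) gives
\[
\bar\T(w_1)=\theta(-\gamma)\,
\bar S_1(w_1-w_2)\cdots\bar S_{n-1}(w_1-w_n)\,\rho .
\]
Apply this to $\psi_1$. By~(\ref{per}), the operator $\rho$ moves $w_1$ to
the last place and produces the factor $\Lambda_1(w_1)$. By covariance, the
operators $\bar S_i$ move $w_1$ back and produce the factors
$\theta(w_1-w_{i+1}-\gamma)$. This proves~(\ref{nodes}) for $i=1$. Next,
\[
\rho\,\bar\T(z;w_1,w')=\bar\T(z;w',w_1)\,\rho .
\]
Indeed, the factors in~(\ref{L}) are just permuted cyclically
by~(\ref{same}), and the arguments of $\phi$ agree because
$\omega_{a_0}+\omega_{j_1}=\omega_{a_1}+\omega_{k_1}$. Applying $\rho^{i-1}$
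and using~(\ref{per}) therefore reduces~(\ref{nodes}) to the case $i=1$.

The product in $\varepsilon_1$ telescopes, and we find
\[
\frac{Q_0(z-\gamma)}{Q_0(z)}\,\varepsilon_1(z)=\sum_{r=1}^NX_r(z),\qquad
X_r(z)=\e^{-\gamma c_r}\,
\frac{Q_r(z+\gamma)\,Q_{r-1}(z-\gamma)}{Q_r(z)\,Q_{r-1}(z)}.
\]
It remains to show that, for generic $\lambda$, the function
\[
\Delta(z)=\frac{\bar\T(z)\,\psi_1}{Q_0(z)}-\sum_{r=1}^NX_r(z)\,\psi_1
\]
vanishes. Each $X_r$ has exponent $(m_r-m_{r-1})\gamma=-\ell\gamma$. Each of
the three kinds of nonzero entries $R^{aj}_{bk}(z,\mu)$ has exponent
$\gamma+(\mu-\gamma\omega_j)_a-\mu_b$. The $i$th factor in~(\ref{L}) thus
has exponent $\gamma+\lambda^{J,i-1}_{a_{i-1}}-\lambda^{J,i}_{a_i}$. For
$a_0=a_n$ and $J$ of zero weight these exponents add up to $(n-\ell)\gamma$.
Since $Q_0(z-\gamma)/Q_0(z)$ has exponent $-n\gamma$, the function $\Delta$
has exponent $-\ell\gamma$.

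All terms of $\Delta$ have at most simple poles. For $1\le r\le N-1$,
equation~(\ref{bethe}) says precisely that the residues of $X_r$ and
$X_{r+1}$ cancel at the zeros of $Q_r$. Equation~(\ref{nodes}) says that the
residues of $\bar\T\psi_1/Q_0$ and $X_1\psi_1$ agree at the zeros of $Q_0$.
This accounts for all the poles, so $\Delta$ is entire, and $\Delta=0$
by~(\ref{liouville}).
\end{myproof}

\begin{remark}
Let $w_i=(i-1)\gamma$. The tensor $e_1^{\otimes N\ell}$ is symmetric, so
$\psi_1$ is symmetric by section~\ref{s3}, and we may identify it with any
one of its components~(\ref{psi}). Setting $z=w_1=0$ in~(\ref{Ruij})
and~(\ref{nodes}) gives $M\psi_1=\varepsilon\psi_1$, with
\[
\varepsilon=\e^{-\gamma c_1}\,\frac{\theta(N\ell\gamma)}{\theta(\ell\gamma)}
\prod_{q=1}^{(N-1)\ell}\frac{\theta(t^{(1)}_q-\gamma)}{\theta(t^{(1)}_q)} .
\]
This is the eigenvalue found in~\cite{Bi98}. For the Ruijsenaars operator
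itself, only the case $i=1$ of~(\ref{nodes}) is needed, and the
interpolation argument can be omitted.
\end{remark}

\begin{thebibliography}{99}

\bibitem{FeVa96} G. Felder, A. Varchenko, {\it Algebraic Bethe ansatz for
the elliptic quantum group $E_{\tau,\eta}(sl_2)$}, Nucl. Phys. B480 (1996),
485--503 and {\tt q-alg/9605024}.

\bibitem{FeVa97} G. Felder, A. Varchenko, {\it Elliptic quantum groups and
Ruijsenaars models}, J. Stat. Phys. 89 (1997), 963--980 and
{\tt q-alg/9704005}.

\bibitem{Bi98} E. Billey, {\it Algebraic nested Bethe ansatz for the
elliptic Ruijsenaars model}, {\tt math/9806068}.

\bibitem{KuRe83} P.P. Kulish, N.Yu. Reshetikhin, {\it Diagonalisation of
$GL(N)$ invariant transfer matrices and quantum $N$-wave system (Lee
model)}, J. Phys. A: Math. Gen. 16 (1983), L591--L596.

\bibitem{HSY03} B.-Y. Hou, R. Sasaki, W.-L. Yang, {\it Algebraic Bethe
ansatz for the elliptic quantum group $E_{\tau,\eta}(sl_n)$ and its
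applications}, Nucl. Phys. B663 (2003), 467--486 and {\tt hep-th/0303077}.

\bibitem{Ya67} C.N. Yang, {\it Some exact results for the many-body problem
in one dimension with repulsive delta-function interaction}, Phys. Rev.
Lett. 19 (1967), 1312--1315.

\bibitem{Su68} B. Sutherland, {\it Further results for the many-body problem
in one dimension}, Phys. Rev. Lett. 20 (1968), 98--100.

\bibitem{FTV96} G. Felder, V. Tarasov, A. Varchenko, {\it Solutions of the
elliptic qKZB equations and Bethe ansatz~I}, {\tt q-alg/9606005}.

\bibitem{Ko17} H. Konno, {\it Elliptic weight functions and elliptic $q$-KZ
equation}, {\tt arXiv:1706.07630}.

\bibitem{RTV17} R. Rim\'anyi, V. Tarasov, A. Varchenko, {\it Elliptic and
K-theoretic stable envelopes and Newton polytopes}, {\tt arXiv:1705.09344}.

\bibitem{Mo19} K. Motegi, {\it A class of partition functions associated
with $E_{\tau,\eta}(gl_3)$ by Izergin--Korepin analysis},
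{\tt arXiv:1909.06934}.

\bibitem{GMS24} A.J. Gerrard, K. Motegi, K. Sakai, {\it Higher rank elliptic
partition functions and multisymmetric elliptic functions},
{\tt arXiv:2412.13561}.

\bibitem{CRV14} N. Cramp\'e, E. Ragoucy, M. Vanicat, {\it Integrable
approach to simple exclusion processes with boundaries. Review and
progress}, {\tt arXiv:1408.5357}.

\end{thebibliography}

\end{document}
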